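\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Polynomial realization of Neuwirth--Stallings pairs]{Polynomial realization of Neuwirth--Stallings pairs in the $5$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

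\begin{abstract}
We prove that a Neuwirth--Stallings pair $(S^5,K)$ with $\dim K=2$ comes from an isolated singularity of a weighted homogeneous polynomial map $\R^6\to\R^3$ whenever its linking numbers modulo $2$ define a circle graph. In particular, every such pair with at most five components is realized by a polynomial map. If the graph has no automorphism of order two, the condition is also necessary for a weighted homogeneous realization. We then determine, for every $n\geq3$, all homotopy types of Milnor fibers of isolated singularities $(\R^{2n},0)\to(\R^n,0)$: a bouquet of $k$ spheres of dimension $n-1$ occurs if and only if $k$ is even or $n\in\{4,8\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f:(\R^n,0)\to(\R^p,0)$, $n\geq p\geq2$, be a polynomial map germ with an isolated singularity. Milnor \cite[Theorem~11.2]{Mi} showed that the exterior of its link $K=f^{-1}(0)\cap S^{n-1}_\varepsilon$ in a small sphere fibers over $S^{p-1}$, with fibers bounded by copies of $K$. Looijenga isolated the topological structure that appears here.

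\begin{definition}[Looijenga \cite{Lo}]
Let $K\subset S^{n-1}$ be a closed submanifold of codimension $p$ with a tubular neighborhood $K\times B^p$. If the map $(z,y)\mapsto y/\|y\|$ on $K\times(B^p\setminus\{0\})$ extends to a smooth fiber bundle $S^{n-1}\setminus K\to S^{p-1}$, then $(S^{n-1},K)$ is a \emph{Neuwirth--Stallings pair}, or \emph{NS-pair}.
\end{definition}

We orient $K$ as the boundary of a fiber. An NS-pair is \emph{realized} by a polynomial map $f$ with an isolated singularity if it is diffeomorphic, as an oriented pair, to the pair formed by a small sphere and the link of $f$. Looijenga realized every NS-pair whose fibration commutes with the antipodal maps. This applies to a suitable connected sum of any NS-pair with itself, which we call its \emph{double}.

Milnor asked for which $(n,p)$ the fiber of $f$ can be different from a disk. The work of Church and Lamotke \cite{CL}, together with the Poincar\'e Conjecture, left only the pair $(6,3)$. Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza settled that case, building on a construction of Funar \cite{Fu}. Write $S^3_{(k+1)}$ for the complement in $S^3$ of $k+1$ open balls with disjoint closures.

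\begin{theorem}[{\cite[Sections~2 and 3]{AHSS}}]\label{thm:AHSS}
The fiber of an NS-pair $(S^5,K^2)$ is $S^3_{(k+1)}$ for some $k\geq0$. Bundles over $S^2$ with this fiber and with trivialized boundary are classified by skew-symmetric $k\times k$ integer matrices, and such a bundle comes from an NS-pair exactly when its matrix is unimodular. In particular, $k$ is even.
\end{theorem}

The polynomial examples of \cite{AHSS} are the doubles of these pairs. Hence their links have $1,5,9,\ldots$ components, and the pairs themselves are not realized there. As far as we know, the later literature (see \cite{FP,SZ}) contains no other polynomial examples in these dimensions. We are thus led to the following question.

\begin{problem}\label{problem}
Which NS-pairs $(S^5,K^2)$ are realized by polynomial maps?
\end{problem}

For $(n,p)=(4,2)$, Benedetti and Shiota \cite{BS} conjectured that all NS-pairs are realized. Weighted homogeneous maps and links with a symmetry of order two have been important tools for that conjecture; see \cite{AS,Bo1,Bo2}.

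Our first aim is to realize NS-pairs $(S^5,K^2)$ without doubling them. The \emph{parity graph} of $K$ has one vertex for each component, and an edge for each pair of components with odd linking number. A \emph{circle graph} is the intersection graph of finitely many chords of a circle with distinct endpoints. Our main result, Theorem~\ref{thm:main}, says that \emph{if the parity graph is a circle graph, then the NS-pair is realized by a weighted homogeneous polynomial map}. Nothing is required of the linking numbers beyond their parities. This solves Problem~\ref{problem} completely for links with at most five components, an infinite family (Corollary~\ref{cor:five}). For the proof, we make the fibration equivariant under a linear involution whose fixed set is a circle, and we extend Looijenga's approximation argument to this involution.

The condition cannot simply be dropped. If the parity graph has no automorphism of order two, then a weighted homogeneous realization exists \emph{if and only if} it is a circle graph (Theorem~\ref{thm:converse}). It follows that some NS-pairs have no such realization. We do not know whether they are realized by other polynomial maps. Thus Problem~\ref{problem} remains open in general for seven or more components.

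Our second aim is to find all Milnor fibers. For an isolated singularity $(\R^{2n},0)\to(\R^n,0)$ with $n\geq3$, the fiber is homotopy equivalent to a bouquet of $k$ spheres of dimension $n-1$ \cite[Proposition~5.4]{AHSS}. The examples in \cite{AHSS} have $k\equiv0\pmod4$ for $n=3$, and $k\equiv0\pmod8$ for general $n$. Theorem~\ref{thm:fibers} shows that \emph{a given $k$ occurs if and only if $k$ is even or $n\in\{4,8\}$}. For even $k$ the maps are explicit. For instance, Milnor's question for $(6,3)$ is answered by the cubic
\begin{equation}\label{eq:cubic}
\R^3\times\R^3\to\R^3,\qquad (x,y)\mapsto\|y\|^2x-\|x\|^2y .
\end{equation}

All manifolds and actions are smooth, $B^m$ is the closed unit ball, and the empty set is regarded as a sphere of dimension $-1$. A polynomial map is \emph{weighted homogeneous} if the variables can be given positive integer weights for which every component is weighted homogeneous. The degrees of the components may differ.

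\section{Linking matrices and parity graphs}\label{sec:parity}

The \emph{linking matrix} of an oriented link of $2$-spheres in $S^5$ has the pairwise linking numbers off the diagonal and zeros on it. It is skew-symmetric.

\begin{definition}
A skew-symmetric integer matrix $L=(l_{ij})_{0\leq i,j\leq k}$ is \emph{admissible} if all its row sums vanish and $L'=(l_{ij})_{1\leq i,j\leq k}$ is unimodular.
\end{definition}

We will use the following form of Theorem~\ref{thm:AHSS}. The linking matrices were computed by Funar and Pintea \cite[Lemma~3.1]{FP}, and the last assertion is due to Haefliger \cite{Ha}.

\begin{proposition}[\cite{AHSS,FP,Ha}]\label{prop:known}
The linking matrices of NS-pairs $(S^5,K^2)$ are exactly the admissible matrices. An oriented link of $2$-spheres in $S^5$ is determined up to isotopy by its linking matrix.
\end{proposition}

Let $L$ be admissible. Its reduction modulo $2$ is the adjacency matrix of the parity graph $G$, and the kernel of this reduction is spanned by $(1,\ldots,1)$. Hence every vertex of $G$ has even degree. The characteristic vector of a connected component then lies in the kernel, and so does that of one side of a bipartition. We conclude that
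\begin{equation}\label{eq:graph}
G\text{ is connected, and it is not bipartite if }k>0.
\end{equation}

\begin{lemma}\label{lem:orders}
Suppose that $G$ is a circle graph, and write $(L')^{-1}=(a_{ij})$. Then there are two linear orders $<_+$ and $<_-$ on $\{1,\ldots,k\}$ such that $a_{ij}$ is odd exactly when these orders disagree on $\{i,j\}$.
\end{lemma}

\begin{proof}
Choose a chord diagram for $G$, and attach to the disk one untwisted band at the ends of each chord. The resulting surface $B$ has a basis $h_0,\ldots,h_k$ of $H_1(B;\Z_2)$ with intersection matrix $L$ modulo $2$. The radical of the intersection form is generated by the boundary circles, with the single relation that their sum is zero. Hence $B$ has two boundary circles $\partial_+$ and $\partial_-$, each representing $h_0+\cdots+h_k$. So each of them runs exactly once along every band.

Orient $\partial_+$ and $\partial_-$ so that they run along band $0$ in the same direction. Let $<_\pm$ be the order in which $\partial_\pm$ meets the other bands after leaving band $0$.

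Cap off both circles by disks. The classes $h_1,\ldots,h_k$ form a basis of the first $\Z_2$-homology of the closed surface, with intersection matrix $L'$. The dual basis therefore has intersection matrix $(a_{ij})$ modulo $2$. Its $i$-th element $h_i^*$ is represented by a cocore of band $i$ and a cocore of band $0$, joined by one chord in each cap. Use $k$ parallel cocores of band $0$, placed in the order $1,\ldots,k$. For $i<j$, the chords of $h_i^*$ and $h_j^*$ in the cap of $\partial_\pm$ cross exactly when $i<_\pm j$. Thus $h_i^*\cdot h_j^*=1$ exactly when the two orders disagree.
\end{proof}

The next lemma is a standard consequence of Smith theory. We include the argument.

\begin{lemma}\label{lem:smith}
Let a linear involution of $S^{2q+1}$, $q\in\{1,2\}$, have a fixed sphere of dimension $b$. Let $S_1,S_2$ be disjoint invariant $q$-spheres, whose fixed sets are spheres of dimensions $a_1,a_2$.
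\begin{itemize}
\item[(i)] If $\lk(S_1,S_2)$ is odd, then $a_1+a_2=b-1$.
\item[(ii)] If $a_1+a_2=b-1$ and $a_1,a_2\geq0$, then $\lk(S_1,S_2)$ is congruent modulo $2$ to the linking number of the two fixed sets in $S^b$.
\item[(iii)] If $b=-1$, then $\lk(S_1,S_2)$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
We use $\Z_2$ coefficients. The complement $Y$ of an open invariant tubular neighborhood of $S_1$ is a homology $q$-sphere, and the inclusion $S_2\to Y$ has degree $d=\lk(S_1,S_2)$. By Alexander duality, the fixed set of $Y$ is a homology sphere of dimension $b-a_1-1$.

Let $Z$ be $S_2$ or $Y$, with fixed set a homology $r$-sphere, and let $CZ$ be the cone on $Z$. The Borel cohomology $H^*_{\Z_2}(CZ,Z)$ is free over $H^*(B\Z_2)=\Z_2[w]$ on one class $U_Z$ of degree $q+1$. That of the fixed pair is free on a class $U'_Z$ of degree $r+1$. By the localization theorem \cite[Chapter~III]{tD}, the restriction of $U_Z$ is non-zero, so it equals $w^{q-r}U'_Z$.

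The inclusion pulls $U_Y$ back to $dU_{S_2}$. It pulls $U'_Y$ back to zero if $a_2\neq b-a_1-1$. Otherwise it pulls $U'_Y$ back to $d'U'_{S_2}$, where $d'$ is its degree on the fixed sets, and $d'=1$ if these are empty. By naturality, $d=0$ in the first case and $d=d'$ in the second.
\end{proof}

\section{Classification of symmetric links}\label{sec:links}

Put $\tau=\diag(1,-1,-1)$ and $e=(1,0,0)$. The involution $\sigma=\tau\times\tau$ of $S^5\subset\R^3\times\R^3$ preserves the orientation, and its fixed set is a circle $C$. We identify $S^5$ equivariantly with $\partial(B^3\times B^3)$, with rounded corners.

\begin{definition}
A \emph{symmetric link} is an oriented link $S=S_1\cup\cdots\cup S_k$ in $S^5$ whose components are images of equivariant embeddings $(S^2,\tau)\to(S^5,\sigma)$. The pairs of points $S_i\cap C$ form its \emph{chord diagram}, which is considered up to orientation-preserving diffeomorphisms of $C$.
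\end{definition}

By Lemma~\ref{lem:smith}(ii),
\begin{equation}\label{eq:cross}
\lk(S_i,S_j)\text{ is odd if and only if the chords }i\text{ and }j\text{ cross}.
\end{equation}
We first prove an equivariant version of Haefliger's classification.

\begin{lemma}\label{lem:isotopy}
Two symmetric links with the same labeled chord diagram and the same linking matrix are related by an equivariant ambient isotopy.
\end{lemma}

\begin{proof}
An isotopy of $C$ extends equivariantly to $S^5$. The rotation $\diag(-1,-1,1)$ of $S^2$ commutes with $\tau$ and exchanges $\pm e$. So we may parametrize the two links in such a way that corresponding embeddings agree at $\pm e$. Their differentials there are $2$-frames in the $4$-dimensional normal space of $C$, and such frames form a connected space. After a further equivariant isotopy, the two links therefore coincide in a thin invariant tubular neighborhood $N$ of $C$, where they consist of linear disks in the fibers.

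The involution acts freely on $S^5\setminus\Int N\cong B^2\times S^3$, with quotient $Q=B^2\times\R P^3$. Each link gives a proper embedding of a union of annuli $A_1\sqcup\cdots\sqcup A_k$ into $Q$. The homomorphisms $\pi_1(A_i)\to\pi_1(Q)\cong\Z_2$ are onto. Since $B^2\times S^3$ is $2$-connected, the two embeddings upstairs are equivariantly homotopic relative to the boundary. Putting the track of the homotopy in general position, we obtain an immersion
\[
(A_1\sqcup\cdots\sqcup A_k)\times[0,1]\to Q\times[0,1]
\]
of an oriented $3$-manifold into an oriented $6$-manifold, with finitely many transverse double points in the interior.

We remove these points by the Whitney trick \cite{Wh}. Since each $\pi_1(A_i)$ maps onto $\pi_1(Q)$, the arcs joining two double points can always be chosen so that the Whitney circle is null-homotopic. Thus only the signs matter.

Let $i\neq j$. Each intersection point of the $i$-th and $j$-th tracks lifts to two points of the same sign, because $\sigma$ and $\tau$ preserve orientations. Twice their intersection number is therefore the difference of the two linking numbers, which is zero. So these points cancel in pairs.

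For a self-intersection, exchanging the two $3$-dimensional sheets reverses the sign. Hence any two self-intersections of the same track can be canceled. If their number is odd, we first add one by Whitney's local modification.

We now have a concordance between the two embeddings which is fixed near the boundary. In codimension at least three, smooth embeddings of a compact manifold that are concordant relative to the boundary are ambient isotopic relative to the boundary \cite{Hu}. Lift this ambient isotopy to $B^2\times S^3$, and extend it by the identity on $N$.
\end{proof}

An \emph{equivariant framing} of $S_i$ is an extension of its parametrization to an equivariant tubular neighborhood $\varphi_i:S^2\times B^3\to S^5$, where $\tau\times\tau$ acts on the source. The linear sphere $S^2\times\{0\}$ has one. By Lemma~\ref{lem:isotopy} with $k=1$, so does every $S_i$. Replacing each $S^2\times B^3$ by $B^3\times S^2$, we obtain a closed $5$-manifold with an involution, denoted by $X(S)$.

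\begin{lemma}\label{lem:framing}
An equivariant framing is unique up to equivariant isotopy and a constant orthogonal transformation of $B^3$ commuting with $\tau$. Consequently, the equivariant diffeomorphism type of $X(S)$ depends only on $S$.
\end{lemma}

\begin{proof}
Up to isotopy, two framings differ by a map $\gamma:S^2\to O(3)$ with $\gamma(\tau v)=\tau\gamma(v)\tau$. The matrix $\gamma(e)$ commutes with $\tau$, so we may assume that $\gamma(e)=1$. Lift $\gamma$ to a map into the unit quaternions $S^3$ sending $e$ to $1$. By uniqueness of lifts, this map is equivariant for conjugation by the quaternion $i$. The fixed set of that conjugation is a circle, so the image of $-e$ can be moved to $1$ within the fixed set. The remaining cells of $S^2$ are free, and $S^3$ is $2$-connected. Hence $\gamma$ is equivariantly null-homotopic. Finally, a constant transformation extends over $B^3\times S^2$ and does not affect the surgery.
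\end{proof}

If the linking matrix of $S$ is unimodular, then $X(S)$ is a sphere. We need to know that the involution is standard as well.

\begin{proposition}\label{prop:linear}
If the linking matrix $A$ of a symmetric link $S$ is unimodular, then $X(S)$ is equivariantly diffeomorphic to $(S^5,\sigma)$.
\end{proposition}

\begin{proof}
For $b\in\partial B^3$, let $S_j^b=\varphi_j(S^2\times\{b\})$. This parallel copy has linking number zero with $S_j$, by skew-symmetry. We use two moves, for $i\neq j$.
\begin{itemize}
\item[(a)] Suppose that an endpoint of chord $i$ is adjacent on $C$ to an endpoint of chord $j$. One of the invariant spheres $S_j^{\pm e}$ meets the arc between them. Replace $S_i$ by its equivariant connected sum with this sphere, taken along that arc.
\item[(b)] Choose $b\neq\pm e$. Join $S_i$ to $S_j^b$ by a thin tube which misses $C$ and its own $\sigma$-image, and join $S_i$ to $S_j^{\tau b}$ by the image tube.
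\end{itemize}
Both moves produce symmetric links. After surgery on $S_j$, the sphere $S_j^b$ bounds the ball $B^3\times\{b\}$. In (a) this ball is invariant, and in (b) the two balls are disjoint and are exchanged. Pushing across them gives an equivariant isotopy from the new $S_i$ to the old one, away from the other components. By Lemma~\ref{lem:framing}, neither move changes $X(S)$.

Move (a) replaces $A$ by $PAP^T$ with $P=I\pm E_{ij}$, where $E_{ij}$ is the matrix unit. Move (b) does the same with $P=I\pm2E_{ij}$, because $\tau$ preserves the orientation of $S^2$. In (b), either sign can be obtained by the choice of the tube.

Consider the $6$-ball with handles attached along the $\varphi_i$. Its fixed set is a disk with one band for each chord. The band is untwisted for the linear sphere $S^2\times\{0\}$, and hence for every component, by Lemmas~\ref{lem:isotopy} and \ref{lem:framing}. On this surface, move (a) slides a foot of band $i$ over band $j$. The intersection form of the surface is non-degenerate modulo $2$, by \eqref{eq:cross}. As in the classification of surfaces, slides and a renumbering thus bring the chord diagram to the form
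\begin{equation}\label{eq:word}
1\,2\,1\,2\;\;3\,4\,3\,4\;\cdots\;(k-1)\,k\,(k-1)\,k .
\end{equation}
Now $A\equiv J\pmod2$, where $J$ is the direct sum of $k/2$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Since $A$ is skew-symmetric and unimodular, we have $A=PJP^T$ for some $P\in GL_k(\Z)$. The reduction of $P$ is symplectic, and $Sp_k(\Z)\to Sp_k(\Z_2)$ is onto. So we may take $P\equiv I\pmod2$. By the Euclidean algorithm, such a matrix is a product of matrices $I\pm2E_{ij}$ and diagonal matrices with entries $\pm1$. Hence moves (b) and changes of orientation turn $A$ into $J$. They leave the diagram \eqref{eq:word} unchanged.

By Lemma~\ref{lem:isotopy}, it remains to treat one link with the diagram \eqref{eq:word} and the matrix $J$. For $k=2$, take the two cores of
\[
S^5=(S^2\times B^3)\cup(B^3\times S^2).
\]
Surgery on both exchanges the two pieces and gives $(S^5,\sigma)$ again. For general $k$, take the equivariant connected sum of $k/2$ copies of this example, at fixed points away from the links. The surgery then gives an equivariant connected sum of copies of $(S^5,\sigma)$, which is $(S^5,\sigma)$.
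\end{proof}

\section{Realization of NS-pairs}\label{sec:real}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $(S^5,K^2)$ be an NS-pair whose parity graph is a circle graph. Then it is realized by a polynomial map $\R^6\to\R^3$ with an isolated singularity at the origin, which is weighted homogeneous for the weights $(2,2,1,1,1,1)$.
\end{theorem}

We say that a smooth map $g:S^{n-1}\to\R^p$ is a \emph{defining map} for $K=g^{-1}(0)$ if
\begin{equation}\label{eq:def}
\R\,g(z)+\operatorname{Im}dg_z=\R^p\qquad\text{for all }z\in S^{n-1}.
\end{equation}
This means that $0$ is a regular value of $g$ and that $g/\|g\|$ is a submersion outside $K$. Multiplying the projection of an NS-pair by a suitable non-negative function gives a defining map. Condition \eqref{eq:def} is $C^1$-open, and it is preserved when $g$ is multiplied by a positive function.

Theorem~\ref{thm:main} follows at once from Propositions~\ref{prop:sym} and \ref{prop:poly} below.

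\begin{proposition}\label{prop:sym}
If the parity graph of an NS-pair $(S^5,K^2)$ is a circle graph, then $K$ is isotopic to a link having a defining map $g$ with $g\circ\sigma=\tau\circ g$.
\end{proposition}

\begin{proof}
Let $L$ be the linking matrix of $K$, and put $A=(L')^{-1}$. We carry out the construction of \cite{AHSS,Fu} equivariantly.

Let $\mathbb F_k$ be the configuration space of $k$ ordered points in $\Int B^3$. It is simply connected, and $\pi_2(\mathbb F_k)\cong\Z^{k(k-1)/2}$. This isomorphism sends a map $c=(c_1,\ldots,c_k):S^2\to\mathbb F_k$ to the degrees of the maps $(c_i-c_j)/\|c_i-c_j\|$, $i<j$; see \cite{FH}. For a suitable orientation of $S^5$, these degrees are the linking numbers of the graphs
\[
S_i=\{(y,c_i(y)):y\in S^2\}\subset S^2\times B^3\subset S^5 .
\]

Take the orders $<_\pm$ of Lemma~\ref{lem:orders}. Let $c(\pm e)$ be a configuration on the axis $\R e$, arranged in the order $<_\pm$. Extend $c$ over a half great circle from $e$ to $-e$, and then over the opposite half by the rule
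\begin{equation}\label{eq:equiv}
c_i(\tau y)=\tau c_i(y).
\end{equation}
Since $\mathbb F_k$ is simply connected, $c$ extends over one hemisphere, and \eqref{eq:equiv} defines it on the other. After equivariant smoothing, the graphs form a symmetric link $S$. Its chords $i$ and $j$ cross exactly when the two orders disagree on $\{i,j\}$. By \eqref{eq:cross}, its linking matrix is congruent to $A$ modulo $2$.

We can add any element of $\pi_2(\mathbb F_k)$ to $c$ on a small disk $\Delta$ with $\Delta\cap\tau\Delta=\emptyset$, and then change $c$ on $\tau\Delta$ according to \eqref{eq:equiv}. As $\tau$ has degree one, this adds twice that element to the class of $c$. So we may assume that $S$ has linking matrix $A$.

Form $X(S)$ using the equivariant framings $(y,b)\mapsto(y,c_i(y)+\varepsilon b)$, with $\varepsilon>0$ small. Let $K'_i=\{0\}\times S^2$ be the core of the $i$-th new copy of $B^3\times S^2$, and let $K'_0$ be the sphere $\{0\}\times S^2$ in $S^5$. The map $(y,b)\mapsto y/\|y\|$ is defined on each piece outside these spheres, and the definitions agree under the gluing. It is an equivariant fibration over $S^2$, of the required form near $K'=K'_0\cup\cdots\cup K'_k$. By Proposition~\ref{prop:linear}, we may identify $X(S)$ with $(S^5,\sigma)$. Thus $K'$ has an equivariant defining map.

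In the exterior of $S$, the longitudes and meridians satisfy $\lambda_i=\sum_ja_{ij}\mu_j$. The surgery makes $\lambda_i$ a meridian of $K'_i$ and $\mu_i$ a parallel copy of it. Hence $K'_1\cup\cdots\cup K'_k$ has linking matrix $\pm A^{-1}=\pm L'$, as in \cite[Lemma~3.1]{FP}. Since row sums vanish, $K'$ has linking matrix $\pm L$. We correct the sign, if necessary, by a reflection commuting with $\sigma$. Then $K'$ is isotopic to $K$ by Proposition~\ref{prop:known}.
\end{proof}

Looijenga approximates an odd defining map by an odd polynomial map and makes it homogeneous. For our involution, the equation of the sphere has weighted degree $4$, while the symmetry controls degrees only modulo $2$. The following proof shows that the missing congruence is a condition only on the $1$-jet along the fixed circle, and that it can always be arranged there.

\begin{proposition}\label{prop:poly}
Let $p\geq2$ and $n\geq p+2$, and write the points of $\R^n$ as $(x,u)\in\R^2\times\R^{n-2}$. Suppose that an NS-pair $(S^{n-1},K)$ has a defining map $g$ such that $g_1$ is even in $u$ and $g_2,\ldots,g_p$ are odd in $u$. Then it is realized by a polynomial map with an isolated singularity which is weighted homogeneous, with $x$ of weight $2$ and $u$ of weight $1$.
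\end{proposition}

\begin{proof}
Put $\rho=\|x\|^2+\|u\|^4$ and $\Sigma=\rho^{-1}(1)$. Each orbit of the action $(x,u)\mapsto(t^2x,tu)$, $t>0$, on $\R^n\setminus\{0\}$ meets $\Sigma$, and every round sphere about the origin, once and transversely. We use this to regard $g$ as a map on $\Sigma$. Near the circle $C=\Sigma\cap\{u=0\}$ we have coordinates $(\theta,u)$, where $\theta$ is the argument of $x$. Below, equivariance refers to $u\mapsto-u$.

\smallskip
\emph{Step 1: the $1$-jet along $C$.}
Along $C$, condition \eqref{eq:def} says that $g_1|_C$ has only simple zeros and that the matrix
\[
D(\theta)=\frac{\partial(g_2,\ldots,g_p)}{\partial u}(\theta,0)
\]
has rank $p-1$. Let $2m$ be the number of zeros. After an equivariant isotopy and multiplication by a positive invariant function, we have $g_1(\theta,0)=\pm\cos m\theta$.

The $(p-1)\times(n-2)$ matrices of rank $p-1$ form a homogeneous space of $GL^+_{n-2}(\R)$. The stabilizer is connected, since $n-2>p-1$. Hence the loop $D$ is homotopic, for some $l\in\Z$, to the loop $D'$ formed by the first $p-1$ rows of the rotation through $l\theta$ in the $(u_1,u_2)$-plane. Lift the homotopy to a path of loops $M_s:C\to GL^+_{n-2}(\R)$ with $M_0=I$ and $DM_1=D'$. Cut off the time-dependent vector field $\dot M_sM_s^{-1}u$ by a function of $\|u\|^2$. Its flow is equivariant, fixes $C$ pointwise, and has normal derivative $M_s$. So we may assume that $D=D'$.

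The function $\cos m\theta$ is the restriction to $C$ of a homogeneous polynomial in $x$. Likewise, the entries of any one row of $D'$ are restrictions of homogeneous polynomials of a common degree. Therefore each $g_j$ has the same $1$-jet along $C$ as a weighted homogeneous polynomial $q_j$. Its degree $d_j$ is even for $j=1$ and odd otherwise.

\smallskip
\emph{Step 2: approximation.}
We claim that $g_j$ can be $C^1$-approximated on $\Sigma$ by polynomials all of whose monomials have weighted degree congruent to $d_j$ modulo $4$.

The function $g_j-q_j$ vanishes to second order along $C$. Cutting it off on $\{\|u\|\leq\delta\}$ changes it by $O(\delta)$ in the $C^1$-norm. The result is $\|u\|^2$ times a smooth function with the same parity in $u$ as $g_j$. By the Weierstrass theorem and averaging, $g_j-q_j$ is thus $C^1$-close to a finite sum of terms $\|u\|^2\omega$, where $\omega$ is a constant multiple of a monomial of weighted degree congruent to $d_j$ modulo $2$.

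If $\deg\omega+2\equiv d_j\pmod4$, we keep the term. Otherwise $\deg\omega\equiv d_j\pmod4$. In this case we use the fact that
\[
\sqrt{\|u\|^4+\eta}\longrightarrow\|u\|^2\qquad(\eta\to0^+)
\]
in the $C^1$-topology on $\Sigma$. Indeed, the gradient $2u\|u\|^2/\sqrt{\|u\|^4+\eta}$ tends uniformly to $2u$. Approximating $\sqrt{s+\eta}$ in $C^1([0,1])$ by a polynomial $R(s)$, we may replace the term by $R(\|u\|^4)\,\omega$. This proves the claim.

\smallskip
\emph{Step 3: homogenization.}
Fix an approximation $h$ as in Step~2, so close to $g$ that all maps on the segment from $g$ to $h$ satisfy \eqref{eq:def}. Then $\Sigma\cap h^{-1}(0)$ is isotopic to $K$. Let $N$ be a large integer. Multiplying the monomials of $h_j$ by powers of $\rho$, we obtain a weighted homogeneous polynomial $f_j$ of degree $N_j\in\{4N,\ldots,4N+3\}$ which equals $h_j$ on $\Sigma$. At a point $z\in\Sigma$, the image of $df_z$ is spanned by the image of $d(h|_\Sigma)_z$ and the vector
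\[
\Bigl(\frac{N_1}{4N}h_1(z),\ldots,\frac{N_p}{4N}h_p(z)\Bigr).
\]
This vector tends to $h(z)$ uniformly as $N\to\infty$. By \eqref{eq:def} and compactness, $f$ is a submersion along $\Sigma$ for large $N$. By weighted homogeneity, it is a submersion on $\R^n\setminus\{0\}$, and its link is identified with $\Sigma\cap h^{-1}(0)$.

This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:five}
Every NS-pair $(S^5,K^2)$ with at most five components is realized by a polynomial map. Equivalently, an oriented link of at most five $2$-spheres in $S^5$ is the link of an isolated polynomial singularity $(\R^6,0)\to(\R^3,0)$ if and only if its linking matrix is admissible.
\end{corollary}

\begin{proof}
The parity graph $G$ is connected, has an odd number of vertices, and has only even degrees. With one or three vertices it is complete, and complete graphs are circle graphs.

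Suppose that $G$ has five vertices, $r$ of them of degree $4$. If $r\geq3$, then $G$ is complete. If $r=2$, then three rows of the adjacency matrix coincide, which contradicts admissibility. If $r=1$, then $G$ consists of two triangles with a common vertex, and it is given by the chord diagram $0\,1\,2\,3\,4\,0\,3\,4\,1\,2$. If $r=0$, then $G$ is a pentagon, given by $0\,4\,1\,0\,2\,1\,3\,2\,4\,3$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:known}.
\end{proof}

The five-component links of isolated singularities thus correspond, up to renumbering the components, to the infinitely many integer solutions of
\[
l_{12}l_{34}-l_{13}l_{24}+l_{14}l_{23}=\pm1 .
\]
Among them, doubling produces only connected sums of two three-component links. For an arbitrary number of components, Theorem~\ref{thm:main} applies, for example, to every NS-pair whose linking numbers are all odd.

\begin{remark}
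For $(n,p)=(4,2)$, Proposition~\ref{prop:poly} shows that the conjecture of \cite{BS} holds for every fibered link in $S^3$ with a defining map that intertwines a rotation through $\pi$ about a great circle with complex conjugation.
\end{remark}

\section{An obstruction to weighted homogeneous realization}\label{sec:converse}

Circle graphs entered Section~\ref{sec:real} through a particular choice of weights. When the parity graph has no symmetry of order two, no other choice can do better.

\begin{theorem}\label{thm:converse}
Suppose that the parity graph $G$ of an NS-pair $(S^5,K^2)$ has no automorphism of order two. Then the pair is realized by a weighted homogeneous polynomial map if and only if $G$ is a circle graph.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Conversely, let $f$ realize the pair, with weights $w_1,\ldots,w_6$ whose greatest common divisor is $1$. We may take $K=f^{-1}(0)\cap S^5$ and assume that $K$ is disconnected.

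The non-trivial involution $\diag((-1)^{w_1},\ldots,(-1)^{w_6})$ preserves $K$. It induces an automorphism of $G$, so it preserves every component $K_i$. Let $b$ and $a_i$ be the dimensions of its fixed sets in $S^5$ and $K_i$. By Lemma~\ref{lem:smith}(i), we have $a_i+a_j=b-1$ along every edge of $G$. By \eqref{eq:graph}, all $a_i$ are then equal to $(b-1)/2$. Hence $b\in\{-1,1,3\}$.

If $b=-1$, then $G$ is complete by Lemma~\ref{lem:smith}(iii). If $b=1$, then every $K_i$ meets the fixed circle in two points, and $G$ is the graph of this chord diagram by Lemma~\ref{lem:smith}(ii).

If $b=3$, then $K$ meets the fixed sphere in a link of circles in $S^3$, whose parity graph is again $G$. This link is cut out by the restriction of $f$ to the four variables of even weight. Divide these four weights by their greatest common divisor and repeat the argument. The new involution has a fixed sphere of dimension $-1$ or $1$, so $G$ is a circle graph.
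\end{proof}

\begin{corollary}
Among the labeled parity graphs of NS-pairs $(S^5,K^2)$ with $k+1$ components, the proportion of those that occur for a weighted homogeneous map tends to zero as the even integer $k$ tends to infinity. In particular, some NS-pairs $(S^5,K^2)$ have no weighted homogeneous realization.
\end{corollary}

\begin{proof}
Deleting one vertex identifies the graphs on $k+1$ vertices with even degrees with all $2^{k(k-1)/2}$ graphs on $k$ vertices. Since $GL_k(\Z)\to GL_k(\Z_2)$ is onto, every non-degenerate alternating matrix over $\Z_2$ lifts to a unimodular skew-symmetric one. So the parity graphs of NS-pairs make up the proportion $\prod_{i=1}^{k/2}(1-2^{1-2i})>1/3$ of these graphs.

There are at most $(2k+2)!$ circle graphs, a proportion tending to zero. Next, consider an involution of the vertices with $s\geq1$ transpositions. It has a fixed vertex, which we delete. It then has $s(k-s-1)$ orbits of length two on the remaining pairs of vertices. So it preserves the proportion $2^{-s(k-s-1)}\leq2^{-s(k/2-1)}$ of the graphs. There are at most $(k+1)^{2s}$ such involutions, and
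\[
\sum_{s\geq1}\bigl((k+1)^2\,2^{1-k/2}\bigr)^s\longrightarrow0 .
\]
The assertion follows from Theorem~\ref{thm:converse}.
\end{proof}

\section{Milnor fibers in higher dimensions}\label{sec:fibers}

Let $n\geq3$, and let $f:(\R^{2n},0)\to(\R^n,0)$ be a polynomial map germ with an isolated singularity. By \cite[Section~5.1]{AHSS}, its link $K$ is non-empty, and its Milnor fiber $F$ is homotopy equivalent to a bouquet of $k$ spheres of dimension $n-1$, for some $k\geq0$. Since $F$ is simply connected, duality gives
\[
H_{n-1}(F)\cong H^1(F,\partial F)\cong\widetilde H^0(\partial F).
\]
Hence $K$ has $k+1$ components $K_0,\ldots,K_k$. Their classes generate $H_{n-1}(F)$, with the single relation that their sum vanishes.

\begin{theorem}\label{thm:fibers}
Let $n\geq3$ and $k\geq0$. There is a polynomial map germ $(\R^{2n},0)\to(\R^n,0)$ with an isolated singularity whose Milnor fiber is homotopy equivalent to a bouquet of $k$ spheres of dimension $n-1$ if and only if $k$ is even or $n\in\{4,8\}$. In these cases the map can be chosen homogeneous.
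\end{theorem}

\begin{proof}
\emph{Necessity.} Let $F_y$ be the closure of the fiber of $S^{2n-1}\setminus K\to S^{n-1}$ over $y$. The complement of $F_y$ deformation retracts onto the interior of $F_{-y}$. By Alexander duality, linking gives a perfect pairing between $H_{n-1}(F_y;\Z_2)$ and $H_{n-1}(F_{-y};\Z_2)$. Identifying both groups by means of the classes $[K_i]$, we obtain a non-degenerate form $V$ on $\Z_2^k$.

For $i\neq j$, the value $V(K_i,K_j)$ is $\lk(K_i,K_j)$ modulo $2$, so $V$ is symmetric. The value $V(K_i,K_i)$ is the linking number of two parallel copies of $K_i$ in $K_i\times B^n$. This is the Hopf invariant of the collapse map $S^{2n-1}\to B^n/\partial B^n$ of that tubular neighborhood. By Adams' theorem \cite{Ad}, it is even when $n\notin\{2,4,8\}$. Then $V$ is alternating, and $k$ is even.

\smallskip
\emph{Existence for even $k$.} For $k=0$, take $(\|x\|^2+\|y\|^2)\,x$, where $x,y\in\R^n$. For $k=2r>0$, put
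\[
f(x,y)=\prod_{j=1}^r\bigl(\|y\|^2-j^2\|x\|^2\bigr)\,x+\|x\|^{2r-2}\bigl(\|x\|^2y-\langle x,y\rangle x\bigr).
\]
This map is homogeneous of degree $2r+1$ and is $O(n)$-equivariant. At a point where $f\neq0$, the image of $df$ contains $f$ by homogeneity, and it contains $f^\perp$ by equivariance. So $f$ is a submersion there.

The two summands of $f$ are orthogonal. Hence $f^{-1}(0)$ is the union of the $2r+1$ linear subspaces
\[
\{x=0\}\qquad\text{and}\qquad\{y=cx\},\quad c=\pm1,\ldots,\pm r,
\]
any two of which meet only at the origin. On the first one, $\partial f/\partial x=\|y\|^{2r}I$. At a non-zero point of any other, $\partial f/\partial y$ is multiplication by $\|x\|^{2r}$ on $x^\perp$, and it sends $x$ to
\[
2c\,\|x\|^{2r}\prod_{j\neq|c|}(c^2-j^2)\,x\neq0 .
\]
Thus the singularity is isolated, and the link has $k+1$ components.

\smallskip
\emph{Existence for $k=2r+1$ and $n\in\{4,8\}$.} Here we follow Looijenga's method \cite{Lo}, with even maps in place of odd ones. The product $xy$ of quaternions or octonions restricts to an even defining map $g$ on $S^{2n-1}$, whose link has two components. The connected sum of $r$ copies of this NS-pair has $r+1$ components. Forming the connected sum with the latter pair amounts to changing $g$ in a small ball about a point of its link. Make this change, and define $g$ on the antipodal ball by $g(-z)=g(z)$. The result is an even defining map whose link has $2r+2$ components. Approximate it in the $C^1$-topology by an even polynomial map, and multiply the monomials by powers of $\|z\|^2$ to reach one common positive degree. By \eqref{eq:def} and Euler's identity, the resulting map has an isolated singularity, and its link has $k+1$ components.
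\end{proof}

The equivariance argument above also applies to the cubic \eqref{eq:cubic}. Its zero set consists of the subspaces $\{x=0\}$, $\{y=0\}$ and $\{x=y\}$. Away from the origin, it is clearly a submersion along the first two. Along the third, write it as $\|x\|^2\|y\|^2\bigl(x/\|x\|^2-y/\|y\|^2\bigr)$. Its Milnor fiber is therefore $S^3_{(3)}$.

Combining Theorem~\ref{thm:fibers} with Theorem~\ref{thm:AHSS}, we obtain the complete list of fibers for the pair $(6,3)$.

\begin{corollary}
A compact $3$-manifold is the Milnor fiber of a polynomial map germ $(\R^6,0)\to(\R^3,0)$ with an isolated singularity if and only if it is diffeomorphic to $S^3_{(k+1)}$ for an even integer $k\geq0$.
\end{corollary}

\end{document}
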